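\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Random carpets, SLE curves and their polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which deterministic sets are hit by the carpet of a scale-invariant Poissonian soup of loops, and which are hit by an SLE$_\kappa$ curve with $\kappa<8$. If the random set has dimension $2-\alpha$, the probability that it hits a set $K$ in the interior of the domain is comparable to the $\alpha$-dimensional Riesz capacity of $K$. This is the analogue of Kakutani's theorem for Brownian motion, and it covers the carpets of all simple conformal loop ensembles. It follows that these sets have the same polar sets as Mandelbrot percolation of the same dimension, and we obtain an exact criterion for independent ones to intersect. We also answer a question of Nacu and Werner by showing that every thin soup with a non-empty carpet is subcritical.
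\end{abstract}

\section{Introduction}

The dimension of a random fractal gives a rough idea of which deterministic sets it can hit. For planar Brownian motion the exact answer goes back to Kakutani \cite{Kak}: a set is almost surely missed, or \emph{polar}, if and only if its logarithmic capacity is zero. We prove the corresponding theorem for random carpets and for SLE curves. We start with the model to which they will be compared.

\medbreak
{\bf Mandelbrot percolation.}
Keep each half-open dyadic subsquare of a given square independently with probability $2^{-\alpha}$, and let $F_\alpha$ be the set of points all of whose squares are kept. The Riesz capacity of a Borel set $K$ is
$$\Cp_\alpha(K)=\sup_\sigma\Big(\iint|x-y|^{-\alpha}\,\sigma(dx)\,\sigma(dy)\Big)^{-1},$$
where $\sigma$ ranges over probability measures with compact support in $K$. Lyons' theorem on trees \cite{Ly} (see \cite{Pe} for the Euclidean form) says that, uniformly over Borel subsets $K$ of the square,
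\begin{equation}\label{lyons}
P(F_\alpha\cap K\ne\emptyset)\asymp\Cp_\alpha(K).
\end{equation}
Here $\asymp$ means equality up to multiplicative constants. Peres \cite{Pe} used this to reduce intersection problems for Brownian paths to branching processes.

The lower bound in \eqref{lyons} is the second-moment method. The upper bound says that this method loses nothing. It is usually proved by stopping at the first point of $K$ that is hit and using that the process starts afresh there \cite{BPP}.

\medbreak
{\bf Poisson models.}
Remove from a domain the interiors of a Poisson collection of loops that is invariant under translations and dilations. The \emph{carpet} is the part of the remaining set that is connected to the boundary. Nacu and Werner \cite{NW} showed, under a subcriticality assumption, that its dimension is $2-\alpha$, where $\alpha$ is the exponent of the first moment. They asked whether that assumption already holds when the soup is thin and the carpet is non-trivial. Broman and Camia \cite{BC} studied the phase transition of such models under additional symmetries.

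Exact criteria of the above type exist for the remaining set in random covering problems. They are due to Kahane \cite{Kah} on the circle, and to Zhou \cite{Zh} for the covering of a whole torus by balls. Whether a point is covered depends only on the sets that contain it. Whether it lies in the carpet depends on chains of loops of all sizes.

\medbreak
{\bf A special case: CLE and SLE.}
For the Brownian loop-soup, the carpet is that of a conformal loop ensemble CLE$_\kappa$ with $8/3<\kappa\le4$, and its holes are bounded by SLE$_\kappa$-type loops \cite{SW}. The size of these objects is well understood. The dimensions were found in \cite{SSW,NW,Be}, natural measures and Minkowski contents were constructed in \cite{LS,LR,MS,MY}, and an exact Hausdorff gauge for SLE is given in \cite{OAI}.

The moment estimates behind these results show that $K$ can be hit if $\Cp_\alpha(K)>0$, and that it is missed if its $\alpha$-dimensional Hausdorff measure is zero. They do not decide the sets in between, such as self-similar Cantor sets of dimension exactly $\alpha$. To our knowledge, the polar sets had not been identified for any of these models. The first-hit argument does not apply directly: when an SLE reaches $K$, its past may have screened off the rest of $K$.

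\medbreak
{\bf The contribution of the present paper.}
We prove the following. Thin soups and carpets are defined in Section~\ref{setup}.

\begin{theorem}\label{main}
Let $D$ be a bounded simply connected planar domain, and let $X$ be either
\begin{itemize}
\item[(i)] the carpet in $D$ of a thin soup, assumed non-empty with positive probability, with $2-\alpha$ its dimension; or
\item[(ii)] a chordal SLE$_\kappa$ curve in $D$, with $0<\kappa<8$ and $\alpha=1-\kappa/8$.
\end{itemize}
For every compact $V\subset D$ there is a constant $C$ such that, for all Borel sets $K\subset V$,
$$C^{-1}\Cp_\alpha(K)\le P(X\cap K\ne\emptyset)\le C\Cp_\alpha(K).$$
In particular, a Borel subset of $D$ is polar for $X$ if and only if its $\alpha$-capacity is zero.
\end{theorem}

The two upper bounds have different proofs. For carpets, we show that hitting one set makes it much more likely to hit a nearby one. This gives a quadratic recursion, which we treat like the recursion for percolation on a tree \cite{Ly}. Positive association, our main tool here, also plays a role in \cite{Zh}.

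For SLE there is no such monotonicity. We prove instead a weak-type maximal inequality for Riesz potentials along the curve (Proposition~\ref{max}). It compares the potential at the tip with the Green's function supermartingale of Lawler and Sheffield \cite{LS}. The comparison fails only if the curve screens off the mass at most of the relevant scales, and this is rare enough to be excluded by a covering argument. We do not treat sets that touch $\partial D$, or the gaskets of non-simple CLEs.

\medbreak
Section~\ref{setup} contains the definitions and the answer to the question on subcriticality. Section~\ref{carpets} deals with carpets and Section~\ref{sle} with SLE. Section~\ref{cons} draws consequences for intersections.

\section{Setup}\label{setup}

We write $\B(x,r)$ for the open disc and $|\nu|$ for the total mass of a measure. The constants $c,C$ may change from line to line. They depend only on the model and on the compact set $V$.

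\subsection{Capacities}

Fix $0<\alpha<2$. The potential and the energy of a measure $\nu$ are
$$U^\nu(x)=\int|x-z|^{-\alpha}\nu(dz),\qquad I(\nu)=\int U^\nu\,d\nu.$$
For a compact set $K$, let $K_n$ be the union of the closed dyadic squares of side $2^{-n}$ that meet $K$. It contains $K$ in its interior.

We use two classical facts \cite{Lan}. First, $\Cp_\alpha(K_n)$ decreases to $\Cp_\alpha(K)$. Second, $K_n$ carries a measure $\nu_n$ of finite energy and of mass $\Cp_\alpha(K_n)$ whose potential is at least $1$ almost everywhere on $K_n$. The average of $|\cdot-z|^{-\alpha}$ over any disc centred at $x$ is at most $C|x-z|^{-\alpha}$. Hence
\begin{equation}\label{equil}
U^{\nu_n}\ge c\quad\hbox{everywhere on }K.
\end{equation}

By Choquet's theorem, the probability that a random closed set hits a Borel set is the supremum of its hitting probabilities over compact subsets \cite{Mo}. It therefore suffices to prove Theorem~\ref{main} for compact $K$. The lower bounds will come from the following standard lemma.

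\begin{lemma}\label{second}
Let $X$ be a random relatively closed subset of a domain, and let $V$ be a compact subset of that domain. Suppose that for all small $\eps$ and all $x,y\in V$,
$$P(d(x,X)<\eps)\ge c\eps^\alpha,\qquad P(d(x,X)<\eps,\ d(y,X)<\eps)\le C\eps^{2\alpha}|x-y|^{-\alpha}.$$
Then $P(X\cap K\ne\emptyset)\ge c'\Cp_\alpha(K)$ for all compact $K\subset V$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a probability measure on $K$. The variable $\eps^{-\alpha}\sigma\{x:d(x,X)<\eps\}$ has mean at least $c$ and second moment at most $CI(\sigma)$. So $P(d(K,X)<\eps)\ge c^2/(CI(\sigma))$. Let $\eps\to0$.
\end{proof}

\subsection{Soups}

Let $\mu$ be a non-zero measure on simple planar loops that is invariant under translations and dilations. No invariance under rotations or reflections is assumed. The \emph{soup} $\Gamma$ is a Poisson process with intensity $\mu$. As in \cite{NW}, it is \emph{thin} if, for every $s>0$, the loops of diameter at least $s$ that meet the unit disc have finite mass. We always assume this. Then the event
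$$N(x;r,s)=\{\hbox{no loop of diameter at least $s$ meets }\overline{\B(x,r)}\}$$
has a positive probability that depends only on $s/r$.

A path \emph{avoids} a loop if it does not meet the open interior of that loop. Events asserting the existence of a path that avoids a prescribed class of loops are decreasing, and so is $N(x;r,s)$. Decreasing events are positively correlated by the FKG inequality \cite{LP}.

\subsection{Carpets and circuits}

Let $\Gamma_D$ be the set of loops contained in $D$. Let $G_0$ be the set of points of $D$ that are joined to $\partial D$ by a path avoiding all loops of $\Gamma_D$. The \emph{carpet} $G$ is the closure of $G_0$ in $D$.

\begin{proposition}\label{circuit}
Suppose that $P(G\ne\emptyset)>0$. Then there is $R>1$ such that the following has positive probability. The ring $\{1<|z|<R\}$ contains a simple loop around the origin that avoids all loops of $\Gamma$, except those whose interior contains $\overline{\B(0,R)}$.
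\end{proposition}

\begin{proof}
Call a path \emph{free} if it avoids all loops of diameter less than $s$. If $G\neq\emptyset$, then $G_0$ contains a simple arc at positive distance from $\partial D$. We can therefore fix $s>0$ such that a free simple arc exists with positive probability.

We first check that almost surely no line segment is free. For some $b>0$, the loops of diameter at most $1$ whose interior contains $\B(0,b)$ have positive mass. Take $r<s$ and a segment of length at least $l$, and mark $\lfloor l/2r\rfloor$ points on it at spacing $2r$. Outside an event of probability $Ce^{-cl/r}$, one of the discs of radius $br$ around these points lies inside a loop of diameter at most $r$. This loop also blocks every segment whose endpoints are within $br$ of the given ones. In a bounded region it suffices to consider $O(r^{-4})$ segments. Letting $r\to0$ proves the claim.

The space of paths with the uniform distance is separable. So the union of all open balls that almost surely contain no free path almost surely contains no free path. It follows that there is a deterministic simple arc $\omega$, not contained in a line, such that for each $\eps>0$ there is with positive probability a free path within $\eps$ of $\omega$. The same holds for translates and subarcs of $\omega$.

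Passing to a subarc, we may assume that the endpoints $p,p'$ of $\omega$ lie on a line and that the rest of $\omega$ lies strictly on one side of it. We say that this side is above the line. Let $\Omega$ be the domain bounded by $\omega$ and $[p,p']$, and take $v\in\Omega-p$. The path $\omega+v$ starts in $\Omega$, stays strictly above the line, and reaches higher than $\overline\Omega$.

Consequently, for small $\eps$, any paths $\omega_1,\omega_2$ within $\eps$ of $\omega$ and $\omega+v$ intersect. Indeed, close up $\omega_1$ by a segment. The resulting loop winds around the starting point of $\omega_2$ but not around its highest point, and $\omega_2$ misses the segment.

Now choose linearly independent $v,v'\in\Omega-p$, and consider the translates $\omega+iv+jv'$ with $i,j$ integers and $\max(|i|,|j|)=m$. By FKG, with positive probability there is a free path within $\eps$ of each of them. Consecutive paths intersect. For large $m$, their union thus contains a closed path that lies in a fixed ring and winds around the origin, and hence a simple loop around the origin. Use FKG once more to exclude all loops of diameter at least $s$ that meet the outer disc of the ring, and rescale.
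\end{proof}

This is the subcriticality assumption of \cite[Section 2.3]{NW}, so the question asked there has a positive answer. From now on we suppose that $P(G\ne\emptyset)>0$, and we may use the results of \cite[Section 3]{NW}, which are as follows. Let $A(x;r,r')$ be the event that some path joins the two boundary circles of $\{r<|z-x|<r'\}$ and avoids all loops contained in this ring. There is $\alpha>0$ such that
\begin{equation}\label{arm}
P(A(x;r,r'))\asymp(r/r')^\alpha,
\end{equation}
and $\dim G=2-\alpha$ almost surely. Since $G$ contains arcs, $\alpha\le1$.

\section{Polar sets of carpets}\label{carpets}

Fix a compact $V\subset D$. Put $r_1=d(V,\partial D)/2$ and $r_2=2\operatorname{diam}D$, and let $V'$ be the closed $r_1$-neighbourhood of $V$. For $x\in V'$ we have $\B(x,r_1)\subset D$ and $\overline D\subset\B(x,r_2)$. Write $H(K)$ for the event $\{G_0\cap K\ne\emptyset\}$.

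\subsection{First and second moment estimates}

\begin{lemma}\label{moments}
For $x\in V'$ and small $\eps$, $P(d(x,G)<\eps)\asymp\eps^\alpha$. The hypotheses of Lemma~\ref{second} hold for $G$.
\end{lemma}

\begin{proof}
The event $d(x,G)<\eps$ implies $A(x;\eps,r_1)$. Conversely, it is implied by $A(x;\eps/2,r_2)\cap N(x;\eps/2,\eps/4)$, because the arm then avoids all of $\Gamma_D$ after its last visit to $\partial\B(x,3\eps/4)$. The first claim follows from \eqref{arm} and FKG.

For two points, put $r=\min(|x-y|,r_1)/3$. If $\eps\ge r$, the first claim suffices. Otherwise the event in question implies $A(x;\eps,r)$ and $A(y;\eps,r)$, and also $A(x;2|x-y|,r_1)$ when $2|x-y|<r_1$. These events are independent, and \eqref{arm} concludes.
\end{proof}

\subsection{Hitting two nearby sets}

The next estimate goes in the direction opposite to a second-moment bound, and it holds for arbitrary sets.

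\begin{lemma}\label{two}
Let $x\in V'$ and $r\le r_1/(8R)$. For all compact sets $K,K'\subset\B(x,r)$,
$$P(H(K)\cap H(K'))\ge c\,r^{-\alpha}\,P(H(K))\,P(H(K')).$$
\end{lemma}

\begin{proof}
Let $L(K)$ be the event that some path joins $K$ to $\partial\B(x,4Rr)$ and avoids all loops contained in $\B(x,4Rr)$. The event $H(K)$ implies the two independent events $L(K)$ and $A(x;4Rr,r_1)$. Hence
\begin{equation}\label{loc}
P(H(K))\le Cr^\alpha P(L(K)),
\end{equation}
and likewise for $K'$.

Let $O$ be the event that the ring $\{2r<|z-x|<2Rr\}$ contains a circuit around $x$ that avoids all loops of diameter less than $r/2$. By Proposition~\ref{circuit}, $P(O)\ge c$. We claim that
$$L(K)\cap L(K')\cap O\cap A(x;r,r_2)\cap N(x;4Rr,r/2)\subset H(K)\cap H(K').$$
Assume the event on the left, and let $\gamma\in\Gamma_D$ have an interior that meets $\overline{\B(x,2Rr)}$. If $\gamma$ missed $\overline{\B(x,4Rr)}$, it would surround this disc, which $A(x;r,r_2)$ forbids. So $\gamma$ has diameter less than $r/2$ and lies in $\B(x,4Rr)$. Therefore the circuit avoids all of $\Gamma_D$, and so do the paths from $K$ and $K'$ until they reach $\partial\B(x,2Rr)$.

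The arm given by $A(x;r,r_2)$ also avoids $\Gamma_D$ after its last visit to $\partial\B(x,2r)$, since the loops that meet $\overline{\B(x,r)}$ lie in $\B(x,3r/2)$. These three paths all meet the circuit, which proves the claim.

By FKG and \eqref{arm}, $P(H(K)\cap H(K'))\ge cr^\alpha P(L(K))P(L(K'))$. Now use \eqref{loc}.
\end{proof}

\subsection{Constructing a measure of small energy}

Let $K\subset V$ be compact. Fix $n_0$ with $2^{-n_0}\le r_1/(8R)$ and take $n>n_0$ large. Call the squares that make up $K_n$ the \emph{leaves}. Let $Q_0$ be a dyadic square of side $2^{-n_0}$ that contains a leaf. Then $Q_0\subset V'$, and the number of such squares is bounded independently of $K$ and $n$.

The dyadic squares $Q\subset Q_0$ that contain a leaf form a finite tree. Let $f(Q)$ be the probability that $G_0$ hits one of the leaves contained in $Q$. By Lemma~\ref{moments}, $f$ is positive, and it is at most $C2^{-\alpha n}$ on leaves.

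Let $Q$ have side $2^{-k}$ with $k<n$. Denote its children in the tree by $Q_i$, and put $\Sigma=\sum_if(Q_i)$. The probability of a union is at most the sum of the probabilities minus the probability of any one pairwise intersection. There are at most four children, so Lemma~\ref{two} gives
\begin{equation}\label{rec}
\Sigma-f(Q)\ge c\,2^{\alpha k}\sum_{i\ne j}f(Q_i)f(Q_j).
\end{equation}

Define a probability measure $\nu$ on $K_n\cap Q_0$ by $\nu(Q_0)=1$ and $\nu(Q_i)=\nu(Q)f(Q_i)/\Sigma$, spreading the mass uniformly within each leaf. By \eqref{rec} and $f(Q)\le\Sigma$,
$$\frac{\nu(Q)^2}{f(Q)}-\sum_i\frac{\nu(Q_i)^2}{f(Q_i)}
=\nu(Q)^2\,\frac{\Sigma-f(Q)}{f(Q)\,\Sigma}
\ge c\,2^{\alpha k}\sum_{i\ne j}\nu(Q_i)\nu(Q_j).$$
Let $e_k$ be the sum of $\nu(Q)^2$ over the dyadic squares of side $2^{-k}$. Summing the last inequality over the tree, and then summing by parts, we get
$$\frac1{f(Q_0)}\ge c\sum_{k=n_0}^{n-1}2^{\alpha k}(e_k-e_{k+1})+c\,2^{\alpha n}e_n\ge c'\sum_{k=n_0}^{n}2^{\alpha k}e_k.$$
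For $k>n$ we have $e_k=4^{n-k}e_n$. As $\alpha<2$, the last sum can be extended to infinity at the cost of a constant factor.

On the other hand, the $\nu\otimes\nu$-measure of $\{|x-y|\le2^{1-k}\}$ is at most $Ce_k$, so that $I(\nu)\le C\sum_{k\ge n_0}2^{\alpha k}e_k$. Thus
$$f(Q_0)\le C/I(\nu)\le C\Cp_\alpha(K_n).$$
If $G$ hits $K$, then $G_0$ hits $K_n$. Sum over $Q_0$ and let $n\to\infty$. Together with Lemmas~\ref{second} and~\ref{moments}, this proves part (i) of Theorem~\ref{main}:

\begin{proposition}
Uniformly over compact $K\subset V$, $P(G\cap K\ne\emptyset)\asymp\Cp_\alpha(K)$.
\end{proposition}

\section{Polar sets of SLE}\label{sle}

\subsection{Preliminaries}

Conformal maps are bi-Lipschitz on compact sets, so we may work in the upper half-plane $\HH$ with a curve $\eta$ from $0$ to $\infty$. Fix a compact $V\subset\HH$ and $0<\kappa<8$, and put
$$a=2/\kappa,\qquad\alpha=1-\kappa/8,\qquad\beta=8/\kappa-1.$$
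The Loewner equation is $\partial_tg_t=a/(g_t-W_t)$, where $W$ is a standard Brownian motion with filtration $(\F_t)$. Let $H_t$ be the unbounded component of $\HH\setminus\eta[0,t]$. For $z\in H_t$ set
$$Z_t(z)=g_t(z)-W_t,\qquad Y_t=\im Z_t,\qquad S_t=Y_t/|Z_t|,\qquad\Upsilon_t=Y_t/|g_t'|.$$
The quantity $\Upsilon_t(z)$ is half the conformal radius of $H_t$ seen from $z$, so $\Upsilon_t/2\le d(z,\partial H_t)\le2\Upsilon_t$. It is decreasing, and we write $\Upsilon_\infty$ for its final value. The Loewner equation gives
\begin{equation}\label{ode}
\partial_t\log Y_t=-a/|Z_t|^2,\qquad\partial_t\log\Upsilon_t=2S_t^2\,\partial_t\log Y_t.
\end{equation}

We use the following known results.
\begin{itemize}
\item[(a)] The process $m_t(z)=\Upsilon_t(z)^{-\alpha}S_t(z)^\beta$ is a local martingale as long as $z\in H_t$ \cite{RS}. We set $m_t(z)=0$ afterwards. It is then a non-negative supermartingale, lower semicontinuous in $t$.
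\item[(b)] Uniformly in $z\in\HH$ and $r\le1/2$, $P(\Upsilon_\infty(z)\le r\Upsilon_0(z))\asymp r^\alpha S_0(z)^\beta$ \cite{Be,LR}.
\item[(c)] For $x,y\in V$, $P(d(x,\eta)<\eps,\ d(y,\eta)<\eps)\le C\eps^{2\alpha}|x-y|^{-\alpha}$ \cite{Be,LW}.
\item[(d)] If $\kappa\le4$, the probability that $\eta$ returns to the unit disc after reaching $\partial\B(0,L)$ is at most $CL^{-\beta}$ \cite{FL}. If $\kappa>4$, then $d(0,H_t)\to\infty$ almost surely \cite{RS,La}.
\end{itemize}
The lower bound in Theorem~\ref{main}(ii) follows from (b), (c) and Lemma~\ref{second}. The rest of this section proves the upper bound.

We measure the size of a piece of the curve by
$$\osc[s,t]=\sqrt{t-s}+\sup_{s\le u\le t}|W_u-W_s|.$$
This is subadditive over consecutive intervals. We have $\sup_{u\le t}|\eta_u|\asymp\osc[0,t]$ and $|Z_t(z)-z|\le C\osc[0,t]$, see \cite[Chapters 3 and 4]{La}.

\begin{lemma}\label{det}
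\begin{itemize}
\item[(i)] If $S_u(x)\ge\xi$ for all $u\in[s,t]$, then $\osc[s,t]\le CY_s(x)/\xi$.
\item[(ii)] For each $\theta\in(0,1/2]$ there is $\eps_\theta>0$ with the following property. If $Y_s(z)\ge2\theta y$, $|Z_s(z)|\le y/(2\theta)$ and $\osc[s,t]\le\eps_\theta y$, then $Y_t(z)\ge\theta y$ and $|Z_t(z)|\le y/\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts use the identity $Z_u-Z_s=W_s-W_u+\int_s^u a\,dv/Z_v$.

For (i), we have $|Z_u|\le Y_s/\xi$ on $[s,t]$. By \eqref{ode}, $a\,du/|Z_u|=-dY_u/S_u$ and $a\,du=-Y_u\,dY_u/S_u^2$. Hence $|W_u-W_s|\le3Y_s/\xi$ and $t-s\le Y_s^2/(2a\xi^2)$.

For (ii), as long as $|Z_u-Z_s|\le\theta y$ we have $|Z_u|\ge\theta y$, and therefore $|Z_u-Z_s|\le(\eps_\theta+a\eps_\theta^2/\theta)y$. This is less than $\theta y$ if $\eps_\theta$ is small, so the bound persists up to time $t$.
\end{proof}

\begin{lemma}\label{return}
There is $p>0$ such that $P(\exists t:\ |\eta_t|\le2,\ \osc[0,t]>L)\le CL^{-p}$ for all $L\ge1$.
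\end{lemma}

\begin{proof}
For $\kappa\le4$ this follows from (d). Let $\kappa>4$. For $i\ge0$, let $s_i$ be the first time at which $\osc[0,\cdot]$ equals $b^i$, where $b$ is a large constant. The map $Z_{s_i}$ sends $\B(0,3)\cap H_{s_i}$ into $\B(0,C_0b^i)$, with $C_0$ independent of $b$. Also $\osc[s_i,s_{i+1}]\ge(b-1)b^i$.

By (d), scaling and the Markov property, we can choose $b$ so that, given $\F_{s_i}$, this image is swallowed by time $s_{i+1}$ with probability at least $1/2$. So $\B(0,3)\cap H_{s_i}$ is empty with probability at least $1-2^{-i}$. In that case the curve does not visit $\B(0,3)$ after $s_i$.
\end{proof}

\subsection{The curve conditioned to reach a point}

Fix $x\in\HH$. For integers $k$ with $2^{-k}\le\im x$, let $\tau_k$ be the first time at which $\Upsilon_t(x)=2^{-k}$. Write $\hat Y_k=Y_{\tau_k}(x)$ and $\hat S_k=S_{\tau_k}(x)$. By \eqref{ode},
\begin{equation}\label{decay}
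\hat Y_{k+1}\le2^{-1/2}\,\hat Y_k.
\end{equation}

Let $P^x$ be the law of two-sided radial SLE up to the time $T=\lim\tau_k$ at which it reaches $x$ \cite{LW,LR}. It is obtained by weighting $P$ by $m_t(x)$: for every stopping time $\tau\le\tau_k$ and every $E\in\F_\tau$,
$$P^x(E)=E[m_\tau(x);\,E,\ \tau<\infty]/m_0(x).$$
Under $P^x$ all the $\tau_k$ are finite. These laws are covariant under scaling, and given $\F_\tau$ the future has law $P^{Z_\tau(x)}$. By (b),
\begin{equation}\label{mom}
E^x[\hat S_{k+1}^{-\beta}\mid\F_{\tau_k}]=2^\alpha\hat S_k^{-\beta}\,P(\tau_{k+1}<\infty\mid\F_{\tau_k})\le C.
\end{equation}

\begin{lemma}\label{osc}
For all $x\in\HH$ and $L>0$, $P^x(\osc[0,T)>L|x|)\le CL^{-\beta}$. Moreover, if $2^{1-k}\le\im x$, then $P^x(\osc[\tau_k,T)>L\hat Y_k)\le CL^{-\beta}$.
\end{lemma}

\begin{proof}
By scaling, take $\im x=1$, so that $\tau_0=0$ and $\hat S_0=1/|x|$. Let $\xi_k$ be the minimum of $S_t(x)$ on $[\tau_k,\tau_{k+1}]$. At any time in this interval at which $S_t(x)\le\eps$, we have $m_t(x)\le2^{\alpha(k+1)}\eps^\beta$. Stopping at the first such time gives
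$$P^x(\xi_k\le\eps\mid\F_{\tau_k})\le2^\alpha(\eps/\hat S_k)^\beta.$$
With \eqref{mom}, this yields $P^x(\xi_k\le\eps/|x|)\le C\eps^\beta$ for every $k\ge0$. So, outside an event of probability $CL^{-\beta}$, we have $\xi_k\ge2^{-k/4}/(L|x|)$ for all $k$. Then Lemma~\ref{det}(i) and \eqref{decay} give
$$\osc[0,T)\le C\sum_{k\ge0}2^{-k/2}/\xi_k\le C'L|x|.$$
This proves the first bound. By the Markov property, the second probability is at most $CL^{-\beta}E^x[\hat S_k^{-\beta}]$, and \eqref{mom} applies.
\end{proof}

With a probability bounded below, the curve reaches $x$ without screening off a given nearby point.

\begin{lemma}\label{steer}
Let $\mathcal K$ be a compact set of pairs $(x,z)$ of distinct points of $\HH$. There is $\theta>0$ such that, for all $(x,z)\in\mathcal K$,
$$P^x\big(Y_t(z)\ge\theta\hbox{ and }|Z_t(z)|\le1/\theta\hbox{ for all }t<T\big)\ge\theta.$$
\end{lemma}

\begin{proof}
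By compactness, it is enough to prove this in a neighbourhood of a given pair $(x_0,z_0)$. Take a simple polygonal path from $0$ to $x_0$ in $\HH\cup\{0\}$ that misses $z_0$, and let $w:[0,t_0]\to\mathbb R$ be its driving function. For the flow driven by $w$, there is $\theta\le1/2$ such that
\begin{equation}\label{box}
Y_t(z_0)>2\theta\quad\hbox{and}\quad|Z_t(z_0)|<1/(2\theta)\qquad\hbox{for all }t\le t_0,
\end{equation}
and $Z_t(x_0)\to0$ as $t\uparrow t_0$. Choose $L$ so that the first bound in Lemma~\ref{osc} is at most $1/2$. Then choose $s<t_0$ with $L|Z_s(x_0)|<\eps_\theta$.

The flow depends continuously on the starting point and on the driving function. So there is $\zeta>0$ such that the following hold whenever $(x,z)$ is within $\zeta$ of $(x_0,z_0)$ and the event $E=\{\sup_{[0,s]}|W-w|<\zeta\}$ occurs:
\begin{itemize}
\item $z$ satisfies \eqref{box} up to time $s$, and $L|Z_s(x)|<\eps_\theta$;
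\item $\Upsilon_s(x)\ge\zeta$ and $m_s(x)\ge\zeta\,m_0(x)$.
\end{itemize}
The second item gives $P^x(E,\ s<T)\ge\zeta P(E)>0$. Given this event, $\osc[s,T)\le\eps_\theta$ with probability at least $1/2$. Lemma~\ref{det}(ii) then gives the required bounds up to time $T$. It remains to decrease $\theta$ to at most $\zeta P(E)/2$.
\end{proof}

\subsection{An estimate over many scales}

Let $A_j(x)=\{z:2^{-j-1}<|z-x|\le2^{-j}\}$, and fix $j_0$ with $2^{5-j_0}\le\min_V\im$. The next lemma says that, at all visits of the curve to a small disc, a positive fraction of any prescribed set of scales is very likely to be unscreened.

\begin{lemma}\label{many}
There are constants $\delta,c,C>0$ such that the following holds. Let $x\in V$, let $J$ be a set of $N\ge1$ integers that are all at least $j_0$, and put $\rho=5\cdot2^{-\max J}$. For $j\in J$ let $\sigma_j$ be a probability measure on $A_j(x)$. Call $j$ \emph{open at time $t$} if
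$$\sigma_j\{z:m_t(z)\ge\delta2^{\alpha j}\}\ge\delta.$$
Then
$$P\big(\exists t:\ |\eta_t-x|\le\rho\hbox{ and fewer than $\delta N$ elements of $J$ are open at time }t\big)\le C\rho^\alpha e^{-c\sqrt N}.$$
\end{lemma}

\begin{proof}
For bounded $N$ this follows from (b), so we assume that $N$ is large. Put
$$n=\max J-7,\qquad\ell=\lceil\sqrt N\rceil,\qquad L=2^{\ell/5},\qquad J'=\{j\in J:j+\ell\le n\}.$$
Then $\#J'\ge N/2$. Since $2^{-n}>25\rho$, the curve can come within $\rho$ of $x$ only after $\tau_{n+1}$. In the first two steps we work under $P^x$.

\medbreak
\emph{Step 1: opening the scales.}
Let $j\in J'$ and $z\in A_j(x)$, and put $y_j=\hat Y_{j-4}$. At time $\tau_{j-4}$ the conformal radius seen from $x$ is $2^{5-j}$. By the Schwarz lemma and Koebe's growth theorem, the pseudo-hyperbolic distance between $x$ and $z$ in $H_{\tau_{j-4}}$ lies in $[1/100,1/8]$.

By \eqref{mom}, given $\F_{\tau_{j-5}}$ we have $\hat S_{j-4}\ge c$ with probability at least $1/2$. In that case the pair $(Z_{\tau_{j-4}}(x)/y_j,\,Z_{\tau_{j-4}}(z)/y_j)$ lies in a fixed compact set of pairs of distinct points.

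Say that $z$ is \emph{well placed} if
$$Y_{\tau_{j+\ell}}(z)\ge2\theta y_j\quad\hbox{and}\quad|Z_{\tau_{j+\ell}}(z)|\le y_j/(2\theta).$$
By Lemma~\ref{steer} and scaling, there is $\theta\in(0,1/2]$, not depending on $\ell$, such that $z$ is well placed with conditional probability at least $2\theta$ given $\F_{\tau_{j-5}}$. Let $E_j$ be the event that the well placed points have $\sigma_j$-measure at least $\theta$. Integrating over $z$, we get
$$P^x(E_j\mid\F_{\tau_{j-5}})\ge\theta,\qquad E_j\in\F_{\tau_{j+\ell}}.$$

List $J'$ in increasing order and split it into $\ell+5$ classes according to the rank modulo $\ell+5$. Each class has at least $c\sqrt N$ elements, and these are at least $\ell+5$ apart. Within a class, the number of events $E_j$ that occur therefore dominates a binomial variable with parameter $\theta$. Hence, outside an event of $P^x$-probability $Ce^{-c\sqrt N}$,
\begin{equation}\label{good1}
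\#\{j\in J':E_j\hbox{ occurs}\}\ge\theta N/4.
\end{equation}

\medbreak
\emph{Step 2: the curve up to time $\tau_n$.}
By Lemma~\ref{osc} and \eqref{mom}, outside an event of $P^x$-probability $CNL^{-\beta}$,
\begin{equation}\label{good2}
\hat S_n\ge1/L\quad\hbox{and}\quad\osc[\tau_{j+\ell},\tau_n]\le L\hat Y_{j+\ell}\ \hbox{ for all }j\in J'.
\end{equation}
Let $E\in\F_{\tau_n}$ be the event that \eqref{good1} or \eqref{good2} fails. By the definition of $P^x$ and \eqref{mom},
$$P(E,\ \tau_{n+1}<\infty)=m_0(x)\,2^{-\alpha(n+1)}\,E^x[\hat S_{n+1}^{-\beta};E]\le C\rho^\alpha P^x(E)\le C\rho^\alpha e^{-c\sqrt N}.$$

\medbreak
\emph{Step 3: later visits.}
We now work under $P$. If $\tau_n<\infty$, then $\B(x,8\rho)\subset H_{\tau_n}$. By the Schwarz lemma, $Z_{\tau_n}$ maps $\overline{\B(x,\rho)}$ into the disc of radius $2|Z_{\tau_n}(x)|$ around the origin. Apply Lemma~\ref{return} to the curve after $\tau_n$, and recall that $P(\tau_n<\infty)\le C\rho^\alpha$. Outside an event of probability $C\rho^\alpha L^{-p}$, every $t$ with $|\eta_t-x|\le\rho$ satisfies
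\begin{equation}\label{good3}
\osc[\tau_n,t]\le L|Z_{\tau_n}(x)|.
\end{equation}

\medbreak
\emph{Step 4: conclusion.}
Suppose that $|\eta_t-x|\le\rho$ and that \eqref{good1}, \eqref{good2} and \eqref{good3} hold. Let $j\in J'$. By \eqref{decay}, both $\hat Y_{j+\ell}$ and $\hat Y_n$ are at most $2^{-\ell/2}y_j$. Since $N$ is large,
$$\osc[\tau_{j+\ell},t]\le L\hat Y_{j+\ell}+L^2\hat Y_n\le2\cdot2^{-\ell/10}y_j\le\eps_\theta y_j.$$
By Lemma~\ref{det}(ii), every well placed $z\in A_j(x)$ has $S_t(z)\ge\theta^2$. It also has $\Upsilon_t(z)\le2|z-\eta_t|\le2^{2-j}$, so that $m_t(z)\ge4^{-\alpha}\theta^{2\beta}2^{\alpha j}$. With $\delta=\min(\theta/4,\,4^{-\alpha}\theta^{2\beta})$, each $j$ counted in \eqref{good1} is thus open at time $t$.
\end{proof}

\subsection{A maximal inequality}

\begin{proposition}\label{max}
For every finite measure $\nu$ on $V$ without atoms and every $\lambda>0$,
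$$P\Big(\sup_{x\in\eta\cap V}U^\nu(x)>\lambda\Big)\le C|\nu|/\lambda.$$
\end{proposition}

\begin{proof}
Let $M_t=\int m_t(z)\,\nu(dz)$. By (a), this is a non-negative supermartingale with $M_0\le C|\nu|$. It is lower semicontinuous by Fatou's lemma, so its supremum can be taken over rational times. Doob's inequality gives
\begin{equation}\label{doob}
P(\sup_tM_t>\lambda)\le C|\nu|/\lambda.
\end{equation}

We compare $U^\nu(\eta_t)$ and $M_t$ scale by scale. For $j\ge j_0$ put
$$u_j(x)=2^{\alpha j}\,\nu(A_j(x)),\qquad v_j(t)=2^{\alpha j}\,\nu\{z:m_t(z)\ge\delta2^{\alpha j}\}.$$
Then
\begin{equation}\label{sums}
U^\nu(x)\le C|\nu|+C\sum_ju_j(x),\qquad\sum_jv_j(t)\le CM_t,
\end{equation}
where the second bound comes from summing a geometric series for each $z$. For $h>0$ define the counts
$$n(x,h)=\#\{j:u_j(x)\ge h\},\qquad n'(t,h)=\#\{j:v_j(t)\ge\delta h\}.$$

Fix $h>0$ and $N\ge1$. For each $x\in V$ with $n(x,h)\ge N$, let $J(x)$ consist of the $N$ smallest $j$ with $u_j(x)\ge h$, and put $r(x)=2^{-\max J(x)}$. The closed disc of radius $r(x)$ around $x$ has mass at least $h\,r(x)^\alpha$. By Vitali's lemma there are countably many disjoint such discs, with centres $x_i$, whose five-fold enlargements cover $\{x\in V:n(x,h)\ge N\}$. They satisfy
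\begin{equation}\label{vitali}
\sum_ir(x_i)^\alpha\le|\nu|/h.
\end{equation}
Taking $N=1$ and $h=\lambda$, and using (b) for each enlarged disc, we obtain
\begin{equation}\label{big}
P(\exists t:\ \eta_t\in V,\ n(\eta_t,\lambda)\ge1)\le C|\nu|/\lambda.
\end{equation}

For general $h$ and $N$, apply Lemma~\ref{many} at each $x_i$, with $J=J(x_i)$ and with $\sigma_j$ the normalised restriction of $\nu$ to $A_j(x_i)$. If $j$ is open at time $t$, then $v_j(t)\ge\delta h$. So \eqref{vitali} gives
\begin{equation}\label{level}
P(\exists t:\ \eta_t\in V,\ n(\eta_t,h)\ge N,\ n'(t,h)<\delta N)\le C\,\frac{|\nu|}h\,e^{-c\sqrt N}.
\end{equation}

We use \eqref{level} with $h_k=2^{-k}\lambda$, for all $k\ge1$ and all $N\ge k^3$. The sum of $2^ke^{-c\sqrt N}$ over these pairs is finite. Together with \eqref{doob} and \eqref{big}, this shows that, outside an event of probability $C|\nu|/\lambda$, every $t$ with $\eta_t\in V$ satisfies
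$$M_t\le\lambda,\qquad u_j(\eta_t)<\lambda\ \hbox{ for all }j,\qquad n(\eta_t,h_k)\le k^3+n'(t,h_k)/\delta\ \hbox{ for all }k.$$
For such $t$, each non-zero $u_j(\eta_t)$ lies in $[h_k,2h_k)$ for some $k\ge1$. Hence
$$\sum_ju_j(\eta_t)\le2\sum_kh_k\,n(\eta_t,h_k)\le2\lambda\sum_k2^{-k}k^3+\frac4{\delta^2}\sum_jv_j(t)\le C\lambda.$$
By \eqref{sums}, $U^\nu(\eta_t)\le C(|\nu|+\lambda)$. This proves the proposition after multiplying $\lambda$ by a constant, since the statement is trivial when $\lambda\le C|\nu|$.
\end{proof}

Now let $K\subset V$ be compact. Apply Proposition~\ref{max}, on a slightly larger compact subset of $\HH$, to the measures $\nu_n$ of \eqref{equil}. If $\eta$ hits $K$, then $U^{\nu_n}\ge c$ at some point of $\eta$. Hence $P(\eta\cap K\ne\emptyset)\le C\Cp_\alpha(K_n)$ for all large $n$. Letting $n\to\infty$ completes the proof of Theorem~\ref{main}:

\begin{proposition}
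For $0<\kappa<8$, uniformly over compact $K\subset V$,
$$P(\eta\cap K\ne\emptyset)\asymp\Cp_{1-\kappa/8}(K).$$
\end{proposition}

\section{Consequences}\label{cons}

\subsection{Intersections}

Theorem~\ref{main} and \eqref{lyons} say that, inside $V$, carpets and SLE curves are intersection-equivalent to Mandelbrot percolation in the sense of Peres \cite{Pe}. His replacement argument gives the following.

\begin{corollary}\label{inter}
Let $X_1,\dots,X_n$ be independent random sets as in Theorem~\ref{main}, with exponents $\alpha_1,\dots,\alpha_n$. Let $V$ be a compact set contained in all their domains. Uniformly over Borel sets $K\subset V$,
$$P(X_1\cap\dots\cap X_n\cap K\ne\emptyset)\asymp\Cp_{\alpha_1+\dots+\alpha_n}(K).$$
Moreover, for each $s>0$, $E[\Cp_s(X_1\cap K)]\asymp\Cp_{\alpha_1+s}(K)$.
\end{corollary}

\begin{proof}
Fix a square containing $V$. Conditionally on the other sets, replacing $X_i$ by an independent $F_{\alpha_i}$ changes the first probability by a bounded factor. Do this for each $i$ in turn. The intersection of the $F_{\alpha_i}$ has the law of $F_{\alpha_1+\dots+\alpha_n}$, so \eqref{lyons} gives the first estimate.

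For the second, take an independent $F_s$. The probability that $X_1\cap F_s\cap K$ is non-empty is comparable to $\Cp_{\alpha_1+s}(K)$ by the same argument. Conditioning on $X_1$ shows that it is also comparable to $E[\Cp_s(X_1\cap K)]$.
\end{proof}

The $s$-capacity of a disc is positive exactly when $s<2$. So independent carpets and curves in $D$ have a common point in $D$ with positive probability if and only if $\sum_i\alpha_i<2$. In the case of equality they almost surely have none.

\subsection{The Brownian loop-soup and SLE}

The soup of outer boundaries of Brownian loops is thin, and at intensities up to the critical one its carpet is the CLE$_\kappa$ carpet with $8/3<\kappa\le4$ \cite{NW,SW}. The exponent was computed in \cite{SSW}. By Theorem~\ref{main}, the polar subsets of $D$ for the CLE$_\kappa$ carpet are exactly those of zero capacity in dimension
$$\alpha=\frac{(3\kappa-8)(8-\kappa)}{32\kappa}.$$

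Sets of zero $\alpha$-capacity are also the polar sets of the planar isotropic stable process of index $2-\alpha$ \cite{Lan}. Inside the domain, SLE$_\kappa$ therefore has the same polar sets as the stable process of index $1+\kappa/8$, and the CLE$_4$ carpet has the same ones as the stable process of index $15/8$.

Every set of finite $\alpha$-dimensional Hausdorff measure has zero $\alpha$-capacity. For instance, SLE$_4$ almost surely misses any given copy in $D$ of the middle-half Cantor set, which has dimension $1/2$.

Finally, Corollary~\ref{inter} settles the borderline intersections. Three independent SLE$_{8/3}$ curves, four SLE$_4$ curves, eight SLE$_6$ curves, or sixteen CLE$_4$ carpets almost surely have no common point in $D$. With one fewer in each case, they have one with positive probability.

\end{document}
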